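\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\Fee}{\mathrm{Fee}}
\newcommand{\spn}{\mathrm{span}}

\title{Multi-Dimensional Revenue Maximization with a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bayesian auction, a seller faces buyers with random valuations and tries to earn a constant
fraction of the optimal revenue. When each buyer's value is one number with a regular distribution,
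a single sample from each distribution is enough in every matroid environment. With many items and
asymmetric regular buyers, one sample was known to suffice for additive valuations. The guarantees
for unit-demand, submodular and XOS valuations used polynomially many samples.

We show that a single sample suffices for all buyers who are subadditive over independent regular
items, under any matroid constraint on buyer--item pairs. The mechanism is the VCG auction with an
entry fee, and a buyer's fee is the utility that her sample would have obtained in her place. It is
universally truthful and earns a constant fraction of the revenue of the best randomized Bayesian
incentive compatible mechanism.

The same fee gives a black-box reduction from revenue to welfare in multi-dimensional settings,
which Azar, Kleinberg and Weinberg left open. If single-item values have monotone hazard rate, then
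under any downward-closed constraint, one sample turns any universally truthful mechanism into one
whose revenue is at least $\frac1{30}$ of the original welfare.
\end{abstract}

\section{Introduction}

Myerson's auction~\cite{Myerson} earns the optimal revenue from buyers with independent
one-dimensional values, provided that the seller knows their distributions. Dhangwatnotai,
Roughgarden and Yan~\cite{DRY}, building on Hartline and Roughgarden~\cite{HR}, showed that a
constant approximation needs very little of this knowledge. For regular distributions and matroid
constraints, it is enough to run the VCG auction and ask each winner to beat one sample from her own
distribution. Azar, Kleinberg and Weinberg~\cite{AKW} sought such guarantees for online selection
and for auctions with many items. They introduced single-sample prophet inequalities, and used them
to sell to unit-demand buyers whose distributions either have monotone hazard rate (MHR) or are
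identical and regular. The welfare side of their program has since advanced a long way.
Single-sample prophet inequalities now exist for all matroids~\cite{ABHM,OpenAI}, and for
combinatorial allocation with XOS~\cite{DKLRS} and subadditive~\cite{CD26} valuations.

The revenue side has lagged behind. When the distributions are known, a long line of
work~\cite{CHMS,BILW,Yao,RW,CDW,CM,CZ,DKL,CCW} has approximated the optimal revenue for larger and
larger classes of buyers. It culminates in the constant factor of Cai, Chen and Wu~\cite{CCW} for
buyers who are \emph{subadditive over independent items}, which holds in Bayes--Nash equilibrium.
When the seller has only samples from regular distributions, Goldner and Karlin~\cite{GK} showed
that one sample suffices for additive buyers. Cai and Daskalakis~\cite{CD17} reached unit-demand and
XOS buyers, but with a number of samples polynomial in the numbers $n$ of buyers and $m$ of items.
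Their guarantee for subadditive buyers requires identical distributions and is a fraction
$\Omega(n/\max\{n,m\})$ of the optimum. To our knowledge, no constant number of samples was known to
suffice even for asymmetric regular unit-demand buyers.

We show that one sample suffices for the whole subadditive class. The mechanism extends that
of~\cite{DRY}: it runs VCG, and asks each buyer to beat her sample \emph{in utility}.

\subsection{Our results}

In both results below, the buyers are subadditive over independent items and may all have different
distributions. The seller sees one sampled valuation for each buyer. Our mechanisms are truthful in
dominant strategies and individually rational for every outcome of the samples and coins.

\begin{itemize}
\item \textbf{Regular Distributions and Matroids.} Suppose that each buyer's value for each single
item is regular, and that the feasible sets of buyer--item pairs form a matroid. Then VCG with
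single-sample entry fees earns at least $\frac{1}{5600}$ of the optimal Bayesian revenue
(Theorem~\ref{thm:regular}). Ordinary combinatorial auctions are the case of a partition matroid.
This is our main result.

\item \textbf{MHR Distributions and Arbitrary Constraints.} Suppose that the single-item values are
MHR, and that the constraint is downward-closed. Adding single-sample entry fees to \emph{any}
universally truthful mechanism yields revenue at least $\frac1{30}$ of that mechanism's welfare
(Theorem~\ref{thm:mhr}). Azar, Kleinberg and Weinberg~\cite[Section 6.4]{AKW} point out that such a
reduction was known only in one dimension, and that a multi-dimensional one would make a variant of
VCG approximately optimal.
\end{itemize}

Some restriction on the distributions is unavoidable. For arbitrary distributions, no bounded number
of samples gives a constant approximation even for one item~\cite{CR}. If values may be arbitrarily
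correlated across items, one unit-demand buyer already requires exponentially many~\cite{DHN}.

\subsection{Consequences for Prior-Independent and Online Mechanisms}

\begin{itemize}
\item \textbf{Mechanisms without Samples.} If every buyer shares her distribution with at least one
other buyer, the bids can serve as the samples (Corollary~\ref{cor:pi}). For identical subadditive
buyers this improves the ratio $\Omega(n/\max\{n,m\})$ of~\cite{CD17} to a constant. It also extends
the constant-factor guarantees for identical unit-demand buyers in~\cite{DHKN,RTY}.

\item \textbf{Sequential Posted Prices.} The reduction of Theorem~\ref{thm:mhr} preserves online
arrival and polynomial running time. Applied to the posted prices of Rubinstein and
Singla~\cite{RS}, it gives an efficient online mechanism for XOS buyers with MHR values that earns a
constant fraction of the optimal revenue from $O(\log\log m)$ samples (Corollary~\ref{cor:online}).
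\end{itemize}

\subsection{Our techniques}

The analysis has three ingredients.

\begin{enumerate}
\item \textbf{All but one item is paid for.} Let a buyer face an arbitrary menu of bundles and
prices. We show that, after one item is deleted from the bundle she picks, its expected value is at
most twice her expected payment plus twice the expected minimum of two independent copies of her
utility (Lemma~\ref{lem:pivot}). A sampled entry fee collects half of that minimum. The proof adapts
the stopping argument of Hoffmann-J{\o}rgensen~\cite{HJ}. It takes the place of the concentration
inequalities in~\cite{RW,CZ}, and it needs neither bounded values nor additive prices. Entry fees on
top of VCG go back to Yao~\cite{Yao}, and fees computed from a sample to Goldner and
Karlin~\cite{GK}, both for additive buyers.

\item \textbf{A direct bound on the optimal revenue.} We split the values into a core and a tail,
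following~\cite{LY,BILW,RW,CM,CZ}, and treat each buyer's favorite tail item separately, as
in~\cite{CDW}. The bound then follows from the incentive constraints by comparing a value $z$ with
the value $2z$. This is a form of the price-discounting argument used in~\cite{RW}.

\item \textbf{Two runs and a matroid exchange.} Regular distributions can have infinite mean. VCG
may therefore serve a few enormous values that bring little revenue and block the allocation that
would bring more. We run VCG on two profiles that have the same core and independent tails. A
matroid exchange splits the best core allocation into two parts, one that fits into each run, and
subadditivity recovers its value. Covering a bundle by two symmetric random parts is an idea from
the study of subadditive welfare~\cite{Feige,CC}.
\end{enumerate}

We have not optimized the constants. The mechanism of Theorem~\ref{thm:regular} is not online, and
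it is computationally efficient only when VCG is. We do not know whether one sample suffices for
regular subadditive buyers who arrive online, or under constraints more general than matroids.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Environments} Buyer $i\in[n]$ has a finite nonempty set $E_i$ of \emph{options}. These
sets are disjoint, $E$ is their union, and $i(e)$ is the owner of option $e$. A downward-closed
family $\cJ\subseteq 2^E$, containing all singletons, lists the feasible allocations. An allocation
$A\in\cJ$ gives buyer $i$ the bundle $A_i=A\cap E_i$. To sell $m$ items, take $E_i=\{i\}\times[m]$.
The requirement that no item is oversold then makes $\cJ$ a partition matroid. Demand constraints,
such as unit demand, are expressed through the valuations.

\paragraph{Valuations} We use the model of Rubinstein and Weinberg~\cite{RW}. Each option $e$ has a
private signal $t_e\sim\cD_e$ in an arbitrary space, and all signals are independent. The type of
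buyer $i$ is $t_i=(t_e)_{e\in E_i}$, with distribution $\cD_i$, and $\cD=\cD_1\times\dots\times\cD_n$.
Her value $v_i(t_i,S)$ for $S\subseteq E_i$ is finite and measurable, and it satisfies:
\begin{enumerate}
\item $v_i(t_i,\emptyset)=0$, and $v_i(t_i,S)\le v_i(t_i,S')$ when $S\subseteq S'$;
\item $v_i(t_i,S\cup S')\le v_i(t_i,S)+v_i(t_i,S')$;
\item $v_i(t_i,S)$ depends only on the signals of the options in $S$.
\end{enumerate}
These assumptions hold throughout the paper. We write $V_e=v_{i(e)}(t_{i(e)},\{e\})$, and
$W(t)=\max_{A\in\cJ}\sum_i v_i(t_i,A_i)$ for the optimal welfare. For a vector $x$ indexed by
options, $x(X)$ means $\sum_{e\in X}x_e$.

\paragraph{Distributions} A random variable $V\ge0$ has quantile function
$Q(q)=\sup\{x:\Pr[V\ge x]\ge q\}$. It is \emph{regular} if $qQ(q)$ is concave on $(0,1]$. It is
\emph{MHR} if $V=0$, or if $-\ln\Pr[V>x]$ is a convex function from $[0,\infty)$ to $[0,\infty]$ that
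vanishes at $0$. For distributions with a positive density on an interval, these are the usual
conditions. We impose them only on the single-option values $V_e$.

\paragraph{Mechanisms} A mechanism is \emph{universally truthful} if it is a distribution over
deterministic mechanisms that are dominant strategy truthful, are ex post individually rational, and
charge nonnegative payments. $\Rev$ denotes expected revenue. The benchmark $\OPT$ is the supremum of
the expected revenue over all randomized mechanisms that allocate in $\cJ$, are Bayesian incentive
compatible, and are interim individually rational. The VCG auction picks an allocation $A$ that
attains $W(t)$, breaking ties by a fixed rule. It charges buyer $i$ the amount
$P_i=W_{-i}(t)-\sum_{k\ne i}v_k(t_k,A_k)$, where $W_{-i}$ is the optimal welfare without her.

\paragraph{Menus} Fix the coins of a universally truthful mechanism and the reports $t_{-i}$. Buyer
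$i$'s \emph{menu} consists of $(\emptyset,0)$ and all pairs (bundle, payment) that she can obtain by
some report. By truthfulness, each bundle has only one price, so the menu is finite. A truthful
report gives her an entry of maximum utility.

\paragraph{Limited Information} The seller receives one valuation $v_i(s_i,\cdot)$ for each buyer,
where $s_i\sim\cD_i$ is independent of the real profile $t$. The seller needs no other knowledge of
$\cD$, nor of the way signals determine valuations. Revenue is averaged over $t$, the samples and
the coins.

\section{Entry Fees from a Single Sample}\label{sec:fees}

\subsection{The Mechanism}

Given a universally truthful mechanism $\bM$, we build a mechanism $\bM^+$ as follows. If $\bM$ uses
samples of its own, we count them among its coins, which are independent of $s$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\smallskip
$\bM^+(s_1,\dots,s_n;\,t_1,\dots,t_n)$
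\begin{enumerate}
\item Run $\bM$ on $t$. Let $A_i$ and $P_i$ be the bundle and payment of buyer $i$, and let
$u_i=v_i(t_i,A_i)-P_i$.
\item For each $i$, run $\bM$ with the same coins on $(s_i,t_{-i})$. Let $u_i'$ be the utility that
the type $s_i$ obtains in this run.
\item With probability $\frac45$, set $f_i=u_i'$ for all $i$. Otherwise set $f_i=0$ for all $i$.
\item If $u_i\ge f_i$, give $A_i$ to buyer $i$ and charge her $P_i+f_i$. Otherwise she receives
nothing and pays nothing.
\end{enumerate}
\end{minipage}}
\end{center}

For one-dimensional buyers, the fee $u_i'$ amounts to the lazy sample reserve of~\cite{DRY}. Because
fees are sometimes waived, $\bM^+$ keeps at least $\frac15$ of the welfare of $\bM$. We measure its
revenue by
\[
\Pay=\bE\sum_iP_i,\qquad \Fee=\bE\sum_i\min\{u_i,u_i'\},\qquad \Pi=\Pay+2\,\Fee .
\]

\begin{lemma}\label{lem:rev}
$\bM^+$ is universally truthful, and $\Rev(\bM^+)\ge\Pi/5$.
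\end{lemma}

\subsection{One Buyer Facing a Menu}\label{sec:menu}

Fix a buyer and a finite menu with nonnegative prices that contains $(\emptyset,0)$. In this
subsection $t$ is her type and $v$ is her valuation. She picks an entry $(S(t),P(t))$ of maximum
utility $u(t)$. For $B\subseteq E_i$, let
\[
u(t,B)=\max_{(S,p)\text{ in the menu}}\big(v(t,S\cap B)-p\big).
\]
This function is nondecreasing in $B$ and depends only on the signals in $B$. It satisfies
$u(t,\emptyset)=0$ and $u(t,E_i)=u(t)$. With $t'$ an independent copy of $t$, define
\[
\varphi=\bE\min\{u(t),u(t')\}=\int_0^\infty\Pr[u>x]^2\,dx,
\qquad
\kappa=\min\{x\ge0:\Pr[u>x]\le\tfrac12\}.
\]
Since $\Pr[u>x]>\frac12$ for $0\le x<\kappa$, we have
\begin{equation}\label{eq:median}
\kappa\le4\varphi .
\end{equation}
Summing $\varphi$ over the buyers and averaging over their menus gives $\Fee$. Our first lemma says
that payments and fees account for everything but one option.

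\begin{lemma}\label{lem:pivot}
There are a number $\sigma(t)\ge0$ and an option $k(t)\in E_i$ such that $\bE\,\sigma(t)\le\varphi$
and, for every entry $(S,p)$ of the menu,
\[
v\big(t,S\setminus\{k(t)\}\big)\le2\sigma(t)+2p .
\]
\end{lemma}

We call $k(t)$ the \emph{pivot}. To control it, let $p_e$ be the lowest price of a menu bundle that
contains $e$, or $\infty$ if there is none. Define
\[
\tau_e=p_e+\kappa,\qquad G_e=\{u(t,E_i\setminus\{e\})\le\kappa\}.
\]
The event $G_e$ is independent of $t_e$ and has probability at least $\frac12$. We use the
convention $\infty\cdot0=0$.

\begin{lemma}\label{lem:tau}
For every $e\in E_i$ we have $\Pr[V_e>\tau_e]\le\frac12$. Moreover,
\[
\sum_{e\in E_i}\tau_e\Pr[V_e>\tau_e]\Pr[G_e]\le\bE P(t)+\kappa/2 .
\]
\end{lemma}

These three lemmas assume neither regularity nor MHR. Their proofs are in Appendix~\ref{app:fees}.

\section{From Welfare to Revenue: the MHR Case}\label{sec:mhr}

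An MHR value that exceeds a threshold above its median does so, on average, by at most a constant
multiple of that threshold. Lemma~\ref{lem:tau} therefore pays for the pivot as well, separately for
every menu. No property of the environment is needed.

\begin{theorem}\label{thm:mhr}
Let $\cJ$ be downward-closed and let every $V_e$ be MHR. For every universally truthful mechanism
$\bM$, the expected revenue of $\bM^+$ is at least $\frac1{30}$ of the expected welfare of $\bM$. In
particular, $\Rev(\VCG^+)\ge\bE W(t)/30\ge\OPT/30$.
\end{theorem}

We prove this in Appendix~\ref{app:mhr}. If $\bM$ serves the buyers one at a time with menus that
depend only on earlier reports, then so does $\bM^+$. When a buyer declines her fee, the bundle that
$\bM$ chose for her is withdrawn from sale.

Rubinstein and Singla~\cite{RS} give, for independent XOS buyers in a fixed known order, a
polynomial-time universally truthful posted-price mechanism with expected welfare at least
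$(\frac12-\varepsilon)\,\bE W(t)$. It uses $O(\varepsilon^{-2}\log\frac{\log m}{\varepsilon})$
samples, and value and demand queries. Taking $\varepsilon=\frac1{10}$ gives the following.

\begin{corollary}\label{cor:online}
Consider $m$ items and buyers who are XOS over independent items, have MHR single-item values, and
arrive in a fixed known order. There is a polynomial-time universally truthful mechanism that posts
item prices and entry fees, uses $O(\log\log m)$ samples, and earns at least $\bE W(t)/75$.
\end{corollary}

\section{From Welfare to Revenue: the Regular Case}\label{sec:regular}

For regular distributions, the welfare can be infinite while $\OPT$ is finite, so
Theorem~\ref{thm:mhr} has no direct analogue. We use the optimality of the VCG allocation and the
structure of the matroid instead.

\begin{theorem}\label{thm:regular}
Let $\cJ$ be a matroid and let every $V_e$ be regular. Then $\VCG^+$ is a universally truthful
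single-sample mechanism, and $\Rev(\VCG^+)\ge\OPT/5600$.
\end{theorem}

If each buyer is additive subject to a matroid of her own, as unit-demand buyers are, then VCG is a
weighted matroid intersection problem and $\VCG^+$ runs in polynomial time.

The proof is in Appendix~\ref{app:regular}. It chooses a threshold $\theta_e$ for each option, which
$V_e$ reaches with a small probability $q_e$. These thresholds exist only in the analysis. Let
$\Theta=\sum_e\theta_eq_e$, and let $W^\circ$ be the expected optimal welfare when every value is
conditioned to stay below its threshold. We show that
\[
\OPT\le2W^\circ+5\Theta,\qquad \Theta\le16\Pi,\qquad W^\circ\le6\Pi+32\Theta .
\]
The theorem then follows from Lemma~\ref{lem:rev}. As in~\cite{DRY}, the samples can be replaced by
bids.

\begin{corollary}\label{cor:pi}
In the setting of Theorem~\ref{thm:regular}, suppose that the buyers are divided into known groups
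of size at least two, and that buyers in the same group have identically distributed valuations.
There is a universally truthful mechanism that uses no samples and earns at least $\OPT/11200$.
\end{corollary}

\appendix
\begin{center}\huge Appendix\end{center}

\section{Distributions and Matroids}\label{app:prelim}

The following standard fact is our only use of regularity or MHR.

\begin{fact}\label{fact:tails}
Let $0\le\tau<\infty$, and suppose that $q=\Pr[V>\tau]\le\frac12$.
\begin{enumerate}
\item[(a)] If $V$ is regular, then $p\Pr[V\ge p]\le2\tau q$ for every $p>\tau$.
\item[(b)] If $V$ is MHR, then $\bE(V-\tau)^+\le\frac32\tau q$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Let $q'=\Pr[V\ge p]\le q$, and assume $q'>0$. Put $R(x)=xQ(x)$, so that $R(q')\ge pq'$. We have
$Q(x)\le\tau$ for $x>q$, and the concave function $R$ is continuous on $(0,1)$. Hence
$R(q)\le\tau q$. Concavity and $R(1)\ge0$ give $R(q)\ge\frac{1-q}{1-q'}R(q')\ge\frac12pq'$.

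(b) Assume $q>0$, and let $H(x)=-\ln\Pr[V>x]$. Since $H(0)=0$ and $H(\tau)\ge\ln2$, we have $\tau>0$.
By convexity, $H(x)\ge H(\tau)+(x-\tau)\ln2/\tau$ for $x\ge\tau$. Thus
$\bE(V-\tau)^+=\int_\tau^\infty e^{-H(x)}dx\le\tau q/\ln2\le\frac32\tau q$.
\end{proof}

For the rest of this appendix, $\cJ$ is a matroid with rank function $r$. The matroid partition
theorem~\cite{EF} concerns matroids on a common set $J$ with rank functions $r_1,\dots,r_h$. It says
that $J$ can be partitioned into $J_1,\dots,J_h$, with $J_\ell$ independent in the $\ell$-th
matroid, if $\sum_\ell r_\ell(X)\ge|X|$ for all $X\subseteq J$. We use it through an exchange
property of Greene and Magnanti~\cite{GM}, and include a proof of the form we need. Parts of a
partition may be empty.

\begin{lemma}\label{lem:exchange}
Let $I,J\in\cJ$, and let $I_1,\dots,I_h$ partition $I$. There is a partition $J_1,\dots,J_h$ of $J$
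such that $(I\setminus I_\ell)\cup J_\ell\in\cJ$ for every $\ell$.
\end{lemma}

\begin{proof}
The function $r_\ell(X)=r(X\cup(I\setminus I_\ell))-|I\setminus I_\ell|$ is a matroid rank function
on $J$. If $J_\ell$ is independent for $r_\ell$, then $(I\setminus I_\ell)\cup J_\ell\in\cJ$. Fix
$X\subseteq J$, and let $Y_\ell=X\cup I_{\ell+1}\cup\dots\cup I_h$. By submodularity,
\[
r(Y_{\ell-1})+r(X\cup(I\setminus I_\ell))\ge r(X\cup I)+r(Y_\ell).
\]
Summing over $\ell$, with $Y_0=X\cup I$ and $Y_h=X$, gives
$\sum_\ell r(X\cup(I\setminus I_\ell))\ge(h-1)|I|+|X|$. Since
$\sum_\ell|I\setminus I_\ell|=(h-1)|I|$, we get $\sum_\ell r_\ell(X)\ge|X|$.
\end{proof}

A \emph{matching} is a set in $\cJ$ that contains at most one option of each buyer.

\begin{lemma}\label{lem:losers}
Fix any valuations, and let $A$ and $P_1,\dots,P_n$ be the VCG allocation and payments. For every
matching $\mu$,
\[
\sum_{e\in\mu}\big(V_e-v_{i(e)}(t_{i(e)},A_{i(e)})\big)\le\sum_kP_k .
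\]
\end{lemma}

\begin{proof}
Let $d_e$ be the term for $e$. By deleting options from $\mu$, we may assume that every $d_e$ is
positive. Lemma~\ref{lem:exchange} partitions $\mu$ into $\mu_1,\dots,\mu_n$ with
$(A\setminus A_k)\cup\mu_k\in\cJ$ for every $k$. Fix $k$, and change $A$ as follows. First take away
buyer $k$'s bundle. Then, for each $e\in\mu_k$, replace the bundle of $i(e)$ by $\{e\}$. The result
is a subset of $(A\setminus A_k)\cup\mu_k$, so it is feasible.

If $k$ owned an option of $\mu_k$, the new welfare would be $W(t)+d(\mu_k)>W(t)$, which is
impossible. So $k$ receives nothing, and the new welfare is $W(t)-v_k(t_k,A_k)+d(\mu_k)$. This is at
most $W_{-k}(t)$, which means that $d(\mu_k)\le P_k$. Now sum over $k$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:fees}}\label{app:fees}

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
The allocation is a subset of $A$, so it is feasible. The fee $f_i\ge0$ does not depend on buyer
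$i$'s report. Any report gives her either nothing, or an entry of her menu in $\bM$ with $f_i$ added
to its price. The truth gives her utility $\max\{u_i-f_i,0\}$, which is the best of these and is
nonnegative.

When fees are waived, the expected revenue is $\Pay$. Otherwise buyer $i$ pays at least
$u_i'\one[u_i\ge u_i']$. Given $t_{-i}$ and the coins of $\bM$, the utilities $u_i$ and $u_i'$ are
independent and identically distributed. So this payment has expectation at least
$\frac12\bE\min\{u_i,u_i'\}$. In total, $\Rev(\bM^+)\ge\frac15\Pay+\frac45\cdot\frac12\Fee=\Pi/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Number the buyer's options $1,\dots,m$. For $0\le j\le m$, let
\[
L_j=u(t,\{1,\dots,j\}),\qquad R_j=u(t,\{j+1,\dots,m\}),\qquad \sigma=\max_j\min\{L_j,R_j\}.
\]
Then $L_j$ is nondecreasing in $j$, $R_j$ is nonincreasing, both are at most $u(t)$, and
$L_0=R_m=0$.

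Fix $x\ge0$, and let $J$ be the first index with $L_J>x$, if there is one. If $\sigma>x$, then $J$
exists and $R_J>x$. The event $\{J=j\}$ depends on the first $j$ signals, and $R_j$ depends on the
others. Hence
\[
\Pr[\sigma>x]\le\sum_j\Pr[J=j]\Pr[R_j>x]\le\Pr[u>x]^2 .
\]
Integrating over $x$ gives $\bE\sigma\le\varphi$.

Let $k$ be the first index with $L_k>\sigma$, or $k=m$ if there is none. Then $k\ge1$ and
$L_{k-1}\le\sigma$. Also $R_k\le\sigma$, because either $L_k>\sigma\ge\min\{L_k,R_k\}$ or $k=m$. For
every entry $(S,p)$ of the menu, subadditivity gives
\[
v(t,S\setminus\{k\})\le v(t,S\cap\{1,\dots,k-1\})+v(t,S\cap\{k+1,\dots,m\})
\le(L_{k-1}+p)+(R_k+p)\le2\sigma+2p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
If $V_e>\tau_e$, then $u(t)\ge u(t,\{e\})\ge V_e-p_e>\kappa$. This proves the first claim. It also
shows that $V_e>\tau_e$ rules out $G_f$ for every $f\ne e$. So the events
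$H_e=\{V_e>\tau_e\}\cap G_e$ are disjoint. On $H_e$ we have
$u(t)>\kappa\ge u(t,E_i\setminus\{e\})$, so $e\in S(t)$ and $P(t)\ge p_e$. Therefore
\[
\sum_{e\in E_i}\tau_e\one[H_e]\le P(t)+\kappa\one[u(t)>\kappa].
\]
Take expectations, and use that $V_e$ and $G_e$ are independent.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:mhr}}\label{app:mhr}

\begin{theorem*}[Theorem~\ref{thm:mhr}]
If $\cJ$ is downward-closed and every $V_e$ is MHR, then $\Rev(\bM^+)$ is at least $\frac1{30}$ of
the expected welfare of $\bM$.
\end{theorem*}

\begin{proof}
Fix the coins of $\bM$, a buyer $i$ and the types $t_{-i}$. This fixes her menu, and we use the
notation of Section~\ref{sec:menu}. If the pivot $k$ lies in $S(t)$, then
$\tau_k\le P(t)+\kappa$. So Lemma~\ref{lem:pivot} and subadditivity give
\[
v(t,S(t))\le2\sigma(t)+2P(t)+V_k\one[k\in S(t)]
\le2\sigma(t)+3P(t)+\kappa+\sum_{e\in E_i}(V_e-\tau_e)^+ .
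\]
By Fact~\ref{fact:tails}(b), Lemma~\ref{lem:tau} and $\Pr[G_e]\ge\frac12$,
\[
\sum_{e\in E_i}\bE(V_e-\tau_e)^+\le\tfrac32\sum_{e\in E_i}\tau_e\Pr[V_e>\tau_e]
\le3\,\bE P(t)+\tfrac32\kappa .
\]
With~\eqref{eq:median}, this yields
$\bE\,v(t,S(t))\le6\,\bE P(t)+2\varphi+\frac52\kappa\le6\,\bE P(t)+12\varphi$. Average over the
menus and sum over the buyers. The expected welfare of $\bM$ is at most $6\Pi$, and
$6\Pi\le30\,\Rev(\bM^+)$ by Lemma~\ref{lem:rev}.
\end{proof}

\section{Analysis of VCG with Single-Sample Entry Fees}\label{app:regular}

\begin{theorem*}[Theorem~\ref{thm:regular}]
If $\cJ$ is a matroid and every $V_e$ is regular, then $\Rev(\VCG^+)\ge\OPT/5600$.
\end{theorem*}

Throughout this appendix, $\Pay$, $\Fee$ and $\Pi$ refer to $\bM=\VCG$. We may assume $\Pi<\infty$.

\subsection{Part I: The core and the tail}

\begin{lemma}\label{lem:theta}
There are thresholds $\theta_e\ge0$ and probabilities
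$q_e\in\big[\Pr[V_e>\theta_e],\,\Pr[V_e\ge\theta_e]\big]$ such that $8q$ is a convex combination of
indicator vectors of matchings of maximum $\theta$-weight.
\end{lemma}

\begin{proof}
Consider the finite convex function on $\mathbb{R}^E$ given by
\[
F(\theta)=\tfrac18\max_{\mu\text{ a matching}}\theta(\mu)-\sum_e\bE\min\{V_e,\theta_e\}.
\]
Subsets of matchings are matchings, so raising a negative coordinate to zero leaves the maximum
unchanged and decreases $F$. On the nonnegative orthant, $F(\theta)\to\infty$ as
$\|\theta\|\to\infty$. Indeed, the maximum is at least $\max_e\theta_e$, while
$\bE\min\{V_e,x\}=o(x)$ as $x\to\infty$. So $F$ has a global minimizer $\theta\ge0$, and
$0\in\partial F(\theta)$.

The subdifferential of the maximum is the convex hull of the indicator vectors of the maximizing
matchings. The concave function $x\mapsto\bE\min\{V_e,x\}$ has right derivative $\Pr[V_e>x]$ and
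left derivative $\Pr[V_e\ge x]$. So the condition $0\in\partial F(\theta)$ supplies the required
vector $q$.
\end{proof}

Fix such $\theta$ and $q$, and let $\Theta=\sum_e\theta_eq_e$. For every buyer $i$, every
$X\subseteq E$ and every matching $\mu$, the lemma gives
\begin{equation}\label{eq:sparse}
q(E_i)\le\tfrac18,\qquad q(X)\le\tfrac18r(X),\qquad \theta(\mu)\le8\Theta .
\end{equation}

To handle atoms, append to each signal an independent uniform number, which valuations and
mechanisms ignore. We can then define a random set $T\subseteq E$, the \emph{tail}, with the
following properties. The event $e\in T$ depends only on $t_e$ and has probability $q_e$. Also
$V_e\ge\theta_e$ when $e\in T$, and $V_e\le\theta_e$ when $e\notin T$. For every $p\ge0$,
\begin{equation}\label{eq:tailrev}
p\cdot\Pr[e\in T,\ V_e\ge p]\le2\theta_eq_e .
\end{equation}
This is immediate for $p\le\theta_e$, and follows from Fact~\ref{fact:tails}(a) for $p>\theta_e$.

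The \emph{core profile} $t^\circ$ has independent signals, with $t^\circ_e$ distributed as $t_e$
conditioned on $e\notin T$. Let $W^\circ=\bE W(t^\circ)$, which is at most $\theta(E)<\infty$. We
couple $t$ with $t^\circ$ as follows. First draw $t^\circ$. Then, independently for each $e$ and
with probability $q_e$, replace $t_e^\circ$ by a fresh signal conditioned on $e\in T$. The resulting
profile $t$ has distribution $\cD$ and agrees with $t^\circ$ outside $T$. The set $T$ and the signals
in it are independent of $t^\circ$.

\subsection{Part II: Bounding the optimal revenue}

\begin{proposition}\label{prop:opt}
$\OPT\le2W^\circ+5\Theta$.
\end{proposition}

\begin{proof}
Fix a Bayesian incentive compatible and interim individually rational mechanism, and let $X$ be its
random allocation. Fix a buyer $i$. Let $\pi(t_i)$ be her interim payment, and for $e\in E_i$ let
\[
x_e(t_i)=\Pr[e\in X_i\mid t_i],\qquad h_e(t_i)=\bE[v_i(t_i,X_i\setminus\{e\})\mid t_i].
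\]
For $z\ge0$, define
\[
g_e(z)=\max\Big\{0,\ \sup_{t_i'}\big(z\,x_e(t_i')-\pi(t_i')\big)\Big\}.
\]
By subadditivity, the truthful utility of type $t_i$ is at most $V_ex_e(t_i)+h_e(t_i)-\pi(t_i)$. By
monotonicity, reporting $t_i'$ would give her at least $V_ex_e(t_i')-\pi(t_i')$. So incentive
compatibility and individual rationality imply
\[
g_e(V_e)\le V_ex_e(t_i)+h_e(t_i)-\pi(t_i).
\]
On the other hand, $g_e(2V_e)\ge2V_ex_e(t_i)-\pi(t_i)$ by definition. Combining the two,
\begin{equation}\label{eq:double}
\pi(t_i)\le2h_e(t_i)+g_e(2V_e)-2g_e(V_e).
\end{equation}

The function $g_e$ is finite, nonnegative and convex, with slopes in $[0,1]$. Hence
$g_e(z)=g_e(0)+\int(z-a)^+\,d\nu_e(a)$ for a measure $\nu_e$ on $[0,\infty)$ of mass at most $1$.
Since $(2z-a)^+-2(z-a)^+\le a\one[z\ge a/2]$, we have
\[
g_e(2z)-2g_e(z)\le\psi_e(z):=\int a\one[z\ge a/2]\,d\nu_e(a).
\]
By~\eqref{eq:tailrev} with $p=a/2$, we get $\bE\big[\one[e\in T]\,\psi_e(V_e)\big]\le4\theta_eq_e$.

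Let $Y_i$ be the sum of the values $V_f$ for $f\in T\cap E_i$, omitting one largest term, with
$Y_i=0$ if $T\cap E_i$ is empty. We claim that
\begin{equation}\label{eq:pointwise}
\pi(t_i)\le2\,\bE[v_i(t_i,X_i\setminus T)\mid t_i]+2Y_i+\sum_{e\in T\cap E_i}\psi_e(V_e).
\end{equation}
If $T\cap E_i$ is empty, this follows from individual rationality. Otherwise
apply~\eqref{eq:double} to the omitted option $e$, and note that
$v_i(t_i,X_i\setminus\{e\})\le v_i(t_i,X_i\setminus T)+Y_i$ by subadditivity.

An option $f$ contributes to $Y_i$ only if another option $e\in T\cap E_i$ has $V_e\ge V_f$.
Condition on $t_f$ and apply~\eqref{eq:tailrev} with $p=V_f$. This gives
\[
\bE Y_i\le\sum_{f\in E_i}q_f\sum_{e\in E_i}2\theta_eq_e\le\tfrac14\sum_{e\in E_i}\theta_eq_e .
\]
Finally, under the coupling of Part I,
$\sum_iv_i(t_i,X_i\setminus T)=\sum_iv_i(t_i^\circ,X_i\setminus T)\le W(t^\circ)$. Taking
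expectations in~\eqref{eq:pointwise} and summing over $i$ bounds the revenue by
$2W^\circ+\frac12\Theta+4\Theta$.
\end{proof}

\subsection{Part III: Paying for the tail}

\begin{proposition}\label{prop:tail}
$\Theta\le16\Pi$.
\end{proposition}

\begin{proof}
Let $I$ be an independent subset of $T$ of maximum $\theta$-weight. We first show that
\begin{equation}\label{eq:gap}
\bE\,\theta(I)\ge\tfrac89\Theta ,
\end{equation}
which is a correlation-gap bound of the kind used in~\cite{Yan}. Fix $X\subseteq E$ and scan it in a
fixed order. An option $e$ raises the rank of the scanned part of $T\cap X$ if $e\in T$ and the
earlier part does not span $e$. These two events are independent, and the second holds whenever
$e\notin\spn(T\cap X)$. By~\eqref{eq:sparse},
\[
\bE\,r(T\cap X)\ge q(X)-\bE\,q\big(\spn(T\cap X)\big)\ge q(X)-\tfrac18\,\bE\,r(T\cap X).
\]
So $\bE\,r(T\cap X)\ge\frac89q(X)$. The greedy algorithm shows that
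$\theta(I)=\int_0^\infty r(T\cap\{e:\theta_e>x\})\,dx$, and~\eqref{eq:gap} follows by integration.

Now run VCG on $t$. For each buyer $i$, the types $t_{-i}$ determine a menu. Let $\kappa_i$, and
$p_e,\tau_e,G_e$ for $e\in E_i$, be defined from this menu as in Section~\ref{sec:menu}. Put
$K=\bE\sum_i\kappa_i$, so that $K\le4\,\Fee$ by~\eqref{eq:median}. We delete from $I$ every option
$e$ of one of the following three kinds, where $i=i(e)$.

\begin{enumerate}
\item \emph{$T$ contains another option of buyer $i$.} This is independent of $t_e$ and has
probability at most $\frac18$. The expected $\theta$-weight deleted is at most $\Theta/8$.

\item \emph{$G_e$ fails.} Given $t_{-i}$, this is independent of $t_e$ and has probability at most
$\frac12$. The expected $\theta$-weight deleted is at most $\Theta/2$.

\item \emph{$G_e$ holds and $V_e>\tau_e$.} Given $t_{-i}$, we have
\[
\theta_e\Pr[e\in T,\ V_e>\tau_e]\le2\tau_e\Pr[V_e>\tau_e].
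\]
This is clear if $\theta_e\le\tau_e$. Otherwise it follows from Fact~\ref{fact:tails}(a) with
$p=\theta_e$, which applies because $\Pr[V_e>\tau_e]\le\frac12$. Multiply by $\Pr[G_e]$ and use
Lemma~\ref{lem:tau}. The expected $\theta$-weight deleted is at most $2\,\Pay+K$.
\end{enumerate}

The remaining set $\mu$ is a matching. Let $e\in\mu$ and $i=i(e)$, so that $G_e$ holds and
$\theta_e\le V_e\le\tau_e$. If $e\in A_i$, then $V_e\le p_e+\kappa_i\le P_i+\kappa_i$. If
$e\notin A_i$, then $G_e$ implies $v_i(t_i,A_i)\le P_i+\kappa_i$. Applying Lemma~\ref{lem:losers} to
$\mu\setminus A$, we obtain
\[
\theta(\mu)\le V(\mu)\le\sum_i(P_i+\kappa_i)
+\sum_{e\in\mu\setminus A}\big(V_e-v_{i(e)}(t_{i(e)},A_{i(e)})\big)\le\sum_i(2P_i+\kappa_i).
\]
So $\bE\,\theta(\mu)\le2\,\Pay+K$. Together with~\eqref{eq:gap} and the three deletion bounds, this
gives
\[
\Big(\tfrac89-\tfrac18-\tfrac12\Big)\Theta\le4\,\Pay+2K\le4\Pi .
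\]
The coefficient on the left is $\frac{19}{72}>\frac14$.
\end{proof}

\subsection{Part IV: Paying for the core}

\begin{proposition}\label{prop:core}
$W^\circ\le6\Pi+32\Theta$.
\end{proposition}

\begin{proof}
Draw $t^\circ$, and apply the replacement step of Part I twice, independently. This gives profiles
$t$ and $t'$, each with distribution $\cD$. Their tails are $T$ and $T'$, and their single-option
values are $V$ and $V'$. Let $O$ be an optimal allocation for $t^\circ$. Let $N$ be the set of buyers
who have no option in $T\cup T'$. These buyers have the same type in all three profiles, and
$\Pr[i\in N\mid t^\circ]\ge\frac34$ by~\eqref{eq:sparse}.

\medskip\noindent\emph{An upper bound on the welfare of each run.}
Run VCG on $t$, and apply Lemma~\ref{lem:pivot} to each buyer's menu to get $\sigma_i$ and a pivot
$k_i$. Let $Z=2\sum_i(\sigma_i+P_i)$, so that $\bE Z\le2(\Fee+\Pay)\le2\Pi$. The pivots that belong
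to the VCG allocation form a matching. Those outside $T$ have total value at most $8\Theta$,
by~\eqref{eq:sparse}. Let $B$ be the set of those inside $T$. By subadditivity,
\begin{equation}\label{eq:upper}
W(t)\le Z+8\Theta+V(B).
\end{equation}
Define $Z'$ and $B'$ from $t'$ in the same way.

\medskip\noindent\emph{Making $B$ and $B'$ compatible.}
Consider an auxiliary auction with two one-dimensional bidders for each option $e$. The first has
value $V_e\one[e\in T]$ and the second has value $V_e'\one[e\in T']$. All these values are
independent. A set of bidders is feasible if their options are distinct and form a set in $\cJ$.
This is again a matroid, obtained from $\cJ$ by adding a parallel copy of each option.

Run VCG in this auction, and let $\Lambda$ be its revenue. Let $C$ be the set of options whose first
bidder wins, and $C'$ the set of options whose second bidder wins. Each bidder faces a price that
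depends only on the other values, and she pays it only if her value is at least that price.
By~\eqref{eq:tailrev}, each of the two bidders for $e$ pays at most $2\theta_eq_e$ in expectation.
Thus $\bE\Lambda\le4\Theta$.

The first bidders for the options in $B\setminus C$ form a feasible set of losers. The same holds for
the second bidders for $B'\setminus C'$. Lemma~\ref{lem:losers}, applied to the auxiliary auction,
gives
\begin{equation}\label{eq:aux}
V(B\setminus C)\le\Lambda,\qquad V'(B'\setminus C')\le\Lambda .
\end{equation}

\medskip\noindent\emph{Splitting the core allocation.}
The sets $B\cap C$ and $B'\cap C'$ are disjoint, and their union is in $\cJ$. By
Lemma~\ref{lem:exchange} with $h=2$, we can partition $O$ into $O^1$ and $O^2$ so that
\[
(B\cap C)\cup O^1\in\cJ,\qquad (B'\cap C')\cup O^2\in\cJ .
\]
For the profile $t$, consider giving each option of $B\cap C$ to its owner, and giving
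$O^1\cap E_i$ to each $i\in N$. The options of $B\cap C$ have distinct owners, and none of these
owners is in $N$. Hence
\[
W(t)\ge V(B\cap C)+\sum_{i\in N}v_i(t_i^\circ,O^1\cap E_i).
\]
Compare this with~\eqref{eq:upper}. All terms are finite for each realization, so we may cancel
$V(B\cap C)$. With~\eqref{eq:aux}, we get
\[
\sum_{i\in N}v_i(t_i^\circ,O^1\cap E_i)\le Z+8\Theta+\Lambda .
\]
The same argument for $t'$ bounds $\sum_{i\in N}v_i(t_i^\circ,O^2\cap E_i)$ by $Z'+8\Theta+\Lambda$.
Adding the two bounds and using subadditivity,
\[
\sum_{i\in N}v_i(t_i^\circ,O\cap E_i)\le Z+Z'+16\Theta+2\Lambda .
\]
The allocation $O$ depends only on $t^\circ$, so the left side has expectation at least
$\frac34W^\circ$. The right side has expectation at most $4\Pi+24\Theta$. Therefore
$W^\circ\le\frac{16}3\Pi+32\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Propositions~\ref{prop:opt}, \ref{prop:core} and~\ref{prop:tail}, and then Lemma~\ref{lem:rev},
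\[
\OPT\le2W^\circ+5\Theta\le12\Pi+69\Theta\le1116\,\Pi\le5580\,\Rev(\VCG^+).
\]
Truthfulness is part of Lemma~\ref{lem:rev}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
Choose one buyer uniformly at random from each group. She receives nothing and pays nothing, and her
report serves as the sample for the rest of her group. Run $\VCG^+$ on the remaining buyers. This is
universally truthful. Theorem~\ref{thm:regular} applies to the remaining market, because its proof
never uses independence between the samples of different buyers.

It remains to compare the two markets. Take any mechanism allowed in the definition of $\OPT$. For
any subset of the buyers, a seller who knows $\cD$ can run it on that subset by simulating the
others and discarding their bundles. This preserves the interim allocation and payment of every buyer
in the subset. Apply this to the remaining buyers whose expected payment is positive. Each buyer
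remains with probability at least $\frac12$, so the optimal revenue of the remaining market is at
least $\OPT/2$ in expectation.
\end{proof}

\end{document}
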